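\documentclass{amsart}

\usepackage{amssymb, amsfonts}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\pros}{\textup{pro}}
\newcommand{\pro}{\textup{pro-}}
\newcommand{\map}{\rightarrow}
\newcommand{\cov}[1]{\langle #1 \rangle}
\newcommand{\dfn}{\textbf}
\newcommand{\mdfn}[1]{\dfn{\mathversion{bold}#1}}

\begin{document}

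\title{A short construction of the $\pi_*$-model structure for pro-spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Isaksen's theorem that pro-spectra form a proper
simplicial model category whose weak equivalences are the maps that are
essentially levelwise $n$-equivalences for every $n$.  We show at the outset
that these are the maps inducing isomorphisms on all bounded above cohomology
theories.  The axioms then follow without the strict model structure,
obstruction theory, or a small object argument.  The same criterion gives
brief proofs of the Whitehead theorems for pro-spectra and of the conditional
convergence of the Atiyah-Hirzebruch spectral sequence.
\end{abstract}

\maketitle

\section{Introduction}
\label{sctn:intro}

A spectrum $K$ and a pro-spectrum $X = \{X_s\}$ determine an abelian group
\begin{equation}
\label{eq:h}
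h(X;K) = \colim_s\, [X_s, K].
\end{equation}
For Eilenberg-Mac Lane spectra $K$, this is the usual cohomology of a
pro-object.  For unbounded spectra such as $KU$, it is badly behaved.  Isaksen
\cite{I} obtained a better notion of generalized cohomology by constructing a
model structure on pro-spectra.  His main theorem \cite[Thm.~5.16]{I} says
that this \emph{$\pi_*$-model structure} exists and is proper and simplicial.
We reprove it as Theorem \ref{thm:model}.

The difficulty lies in the weak equivalences.  They are the maps that have,
for each $n$, some level representation by $n$-equivalences.  Two composable
maps may need unrelated representations, so even the two-out-of-three axiom
takes work.  The proof in \cite{I} rests on the strict model structure
\cite{EH} \cite{I2}, on a theory of $n$-cofibrations and co-$n$-fibrations
developed with the obstruction theory of \cite{CDI}, and on the generalized
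small object argument of \cite{C}.  The other proof known to us is due to
Fausk and Isaksen.  They prove a general existence theorem for filtered model
structures \cite{FI1}, extending the methods of \cite{I2}, and they verify
its axioms for the filtration coming from a t-structure \cite{FI2}.

Our proof needs none of these results.  Its main step is Proposition
\ref{prop:detect}: a map with homotopy cofiber $C$ is an essentially levelwise
$n$-equivalence exactly when $h(C;K) = 0$ for all $K$ with no homotopy above
dimension $n$.  This condition can be tested on \emph{any} level
representation.  The two-out-of-three axiom, properness, the simplicial axiom
and stability each follow from it in a few lines.  It also shows that the path
fibration of a bounded above spectrum is a $\pi_*$-fibration, and these maps
together with acyclic fibrations suffice for the factorizations.  Both the
criterion and the factorizations come from one pullback of a path fibration
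(Lemma \ref{lem:path}).

Several ingredients have earlier sources.  Testing maps of pro-objects against
truncated objects goes back to Artin and Mazur \cite[\S~4]{AM}; see \cite{CI}
for weak equivalences of pro-spectra defined by test objects, and \cite{KST}
for an $\infty$-categorical setting.  The closest relative of Proposition
\ref{prop:detect} is the lifting characterization of acyclic cofibrations in
\cite[Lem.~5.14]{I}.  Lemma \ref{lem:recognize} is a form of
\cite[Lem.~3.2]{I}.  The pullback and pushout in the proof of Proposition
\ref{prop:detect} adapt a device from \cite[\S~3]{I2}.  Factorization by
cofinite induction is the method of \cite{EH} and \cite{I2}, and the idea of
letting the connectivity grow with the index is found in \cite{I1} and
\cite{FI1}.  Our contribution is to prove the criterion directly, for all maps
and before any model structure is available, and to derive everything else
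from it.  From the theory of pro-objects we quote only the categorical facts
listed in Section \ref{sctn:pro}.

\subsection{Organization}

Sections \ref{sctn:pro} and \ref{sctn:spectra} contain preliminaries on
pro-categories and on spectra.  Section \ref{sctn:model} proves the main
theorem and shows that the model structure is stable.

The last two sections recover the principal applications in \cite{I}.  Section
\ref{sctn:Whitehead} characterizes the weak equivalences by pro-homotopy
groups and by ordinary cohomology.  Section \ref{sctn:AHSS} treats the
Atiyah-Hirzebruch spectral sequence.  We use standard facts about model
categories \cite{Hi} \cite{Ho} freely.

\section{Preliminaries on Pro-Categories}
\label{sctn:pro}

Let $\C$ be a complete and cocomplete category.  The objects of $\pro \C$ are
the small cofiltered diagrams in $\C$, and
$\Hom(X,Y) = \lim_s \colim_t \Hom(X_t,Y_s)$.  We write $cT$ for the constant
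pro-object with value $T$.  A \dfn{level map} is a pro-map given by a natural
transformation.  An object or a map has a property \dfn{essentially levelwise}
if it is isomorphic to a pro-object or level map having that property at every
index.  A directed set is \dfn{cofinite} if each element has finitely many
predecessors.  We use the following standard facts.

\begin{enumerate}
\item[(P1)]
Every pro-map becomes a level map after its source and target are reindexed
along cofinal functors from a cofinite directed set \cite[App.~3.2]{AM}
\cite[Thm.~2.1.6]{EH}.  Multiplying this set by $\N$, we can arrange that it
has no maximal element.  The category of arrows of $\pro \C$ is equivalent to
the pro-category of the category of arrows of $\C$ \cite{M}.
\item[(P2)]
The category $\pro \C$ is complete and cocomplete \cite[Prop.~11.1]{I1}.
Finite limits and colimits of diagrams of level maps are formed levelwise
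\cite[App.~4.2]{AM}.  In particular, $c$ preserves finite limits.
\item[(P3)]
If $\C$ is simplicially enriched, tensored and cotensored, then so is
$\pro \C$.  Its mapping spaces are
$\Map(X,Y) = \lim_s \colim_t \Map(X_t,Y_s)$, and tensors and cotensors with
finite simplicial sets are formed levelwise \cite[\S~16]{I1}.
\end{enumerate}

\subsection{Essentially levelwise properties}

\begin{lemma}
\label{lem:recognize}
Let $\A$ be a class of objects of $\C$.  The following conditions on a
pro-object $X$ are equivalent.
\begin{enumerate}
\item $X$ belongs to $\A$ essentially levelwise.
\item Every map $X \map cT$ factors through $cZ$ for some $Z$ in $\A$.
\item For every $s$, some structure map $X_t \map X_s$ factors through an
object of $\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The definition of pro-maps shows that (2) and (3) are equivalent.  Since (2)
is invariant under isomorphism, it follows from (1).

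Assume (2).  We may take $X$ to be indexed by a directed set $I$ with no
maximal element.  For each $s$, choose $\phi(s) > s$ and a factorization
$X_{\phi(s)} \map Z_s \map X_s$ of the structure map with $Z_s$ in $\A$.
Declare $s \prec u$ when $\phi(s) \leq u$.  This is the strict order of a
second directed set $J$ with the same elements as $I$, and the identity
$J \map I$ is cofinal.  The composites
\[
Z_u \map X_u \map X_{\phi(s)} \map Z_s \qquad (s \prec u)
\]
make $Z$ a diagram on $J$.  The maps $Z_s \map X_s$ form a level map over $J$,
and the maps $X_{\phi(s)} \map Z_s$ represent its inverse.
\end{proof}

Condition (2) passes to retracts.  By (P1), the lemma also applies to classes
of maps.  So retracts preserve every essentially levelwise property of maps,
as is known from \cite[Cor.~5.6]{I3}.

\subsection{Cofinite induction}
\label{subsctn:cofinite}

Let $p: Z \map Y$ be a level map indexed by a cofinite directed set.  Its
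\dfn{matching maps} are
\[
m_s: Z_s \map L_s = Y_s \times_{\lim_{t<s} Y_t} \lim_{t<s} Z_t.
\]
The object $L_s$ involves $Z_t$ only for $t<s$.  We can therefore factor a
level map $X \map Y$ as $X \map Z \map Y$ by induction on $s$, choosing at
each step an arbitrary factorization $X_s \map Z_s \map L_s$ of the induced
map $X_s \map L_s$.

\begin{lemma}
\label{lem:matching}
A pro-map that has the left lifting property with respect to every $cm_s$ has
it with respect to $p$.  If $\C$ is a model category and every $m_s$ is a
fibration (resp., an acyclic fibration), then so is every $p_s$.
\end{lemma}

\begin{proof}
Consider a lifting problem for a pro-map $A \map B$ against $p$.  A solution
is a compatible family of lifts $B \map cZ_s$.  Suppose that these have been
chosen for all $t<s$.  Because $c$ preserves finite limits, they combine with
$B \map cY_s$ to give a map $B \map cL_s$.  A lift against $cm_s$ continues
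the induction.

The same induction over the finite set $\{t \mid t \leq s\}$ shows that a map
of $\C$ which lifts against all $m_t$ lifts against $p_s$.  This gives the
second claim.
\end{proof}

\section{Preliminaries on Spectra}
\label{sctn:spectra}

Fix a proper simplicial model category of spectra with functorial
factorizations; any of the models allowed in \cite{I} will do.  It is stable,
so homotopy pushout squares and homotopy pullback squares coincide.

A spectrum $K$ is \mdfn{$n$-connected} if $\pi_k K = 0$ for $k \leq n$, and it
is \mdfn{$n$-truncated} if $\pi_k K = 0$ for $k > n$.  It is \dfn{bounded
below} (resp., \dfn{bounded above}) if it is $n$-connected (resp.,
$n$-truncated) for some $n$.  We have $[C,K] = 0$ when $C$ is $n$-connected
and $K$ is $n$-truncated.  Every cofibrant spectrum $C$ has an
\mdfn{$n$th Postnikov map}, that is, a map $C \map P$ to a fibrant
$n$-truncated spectrum whose homotopy fiber is $n$-connected.

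Given $f: X \map Y$, let $X \map M \map Y$ be its functorial factorization
into a cofibration and an acyclic fibration.  The \dfn{homotopy cofiber} $Cf$
is the cofibrant spectrum $M/X$.  If $f$ is a cofibration, then $Cf \map Y/X$
is a weak equivalence by left properness.  We call $f$ an
\mdfn{$n$-equivalence} if $Cf$ is $n$-connected.  Equivalently, $\pi_k f$ is
bijective for $k<n$ and surjective for $k=n$.

For a fibrant spectrum $K$, let $\Path K$ be the pointed cotensor of $K$ with
$\Delta[1]$, based at the vertex $0$.  A map $B \map \Path K$ is thus an edge
of $\Map(B,K)$ that starts at the zero map.  The spectrum $\Path K$ is weakly
contractible, and evaluation at the vertex $1$ is the \dfn{path fibration}
$\Path K \map K$.

\begin{lemma}
\label{lem:path}
Let $i: A \map B$ be a cofibration, let $B/A \map P$ be an $n$th Postnikov
map, and put $B' = B \times_P \Path P$.  Then $(i,0): A \map B'$ is an
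$n$-equivalence.
\end{lemma}

\begin{proof}
Let $C = B/A$ and $C' = C \times_P \Path P$.  Then $C'$ is the homotopy fiber
of the Postnikov map, so it is $n$-connected.  In the diagram
\[
\xymatrix{
A \ar[r] \ar[d] & B' \ar[r] \ar[d] & B \ar[d] \\
{*} \ar[r] & C' \ar[r] & C,
}
\]
the outer rectangle is a pushout along a cofibration, and the right square is
a pullback along the fibration $C' \map C$.  By properness and stability, both
are homotopy pullbacks.  Hence the left square is a homotopy pullback, and
therefore a homotopy pushout.  So the homotopy cofiber of $A \map B'$ is
weakly equivalent to $C'$.
\end{proof}

\section{Model Structure}
\label{sctn:model}

The three classes of maps are those of \cite[\S~5]{I}.

\begin{definition}
\label{defn:classes}
A map of pro-spectra is
\begin{enumerate}
\item a \mdfn{$\pi_*$-weak equivalence} if, for each integer $n$, it is an
essentially levelwise $n$-equivalence;
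\item a \dfn{cofibration} if it is an essentially levelwise cofibration;
\item a \mdfn{$\pi_*$-fibration} if it has the right lifting property against
every cofibration that is a $\pi_*$-weak equivalence.
\end{enumerate}
\end{definition}

As usual, a cofibration or $\pi_*$-fibration is \mdfn{$\pi_*$-acyclic} when it
is also a $\pi_*$-weak equivalence.

\subsection{Detecting weak equivalences}

By (P1), the levelwise homotopy cofiber is a functor $f \mapsto Cf$ on the
category of arrows of pro-spectra.  In particular, the groups $h(Cf;K)$ of
(\ref{eq:h}) may be computed from any level representation of $f$.

\begin{proposition}
\label{prop:detect}
A map $f: X \map Y$ of pro-spectra is an essentially levelwise $n$-equivalence
if and only if $h(Cf;K) = 0$ for every $n$-truncated spectrum $K$.
\end{proposition}

\begin{proof}
If $f$ is a levelwise $n$-equivalence, then each $[Cf_s,K]$ is zero.

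Conversely, suppose that the groups vanish, and take $f$ to be a level map.
Let $X \map M \map Y$ be the levelwise factorization that defines $C = Cf$.
Fix $s$.  By Lemma \ref{lem:recognize}, it suffices to factor some structure
map $f_t \map f_s$ through an $n$-equivalence, in the category of arrows of
spectra.

Choose an $n$th Postnikov map $C_s \map P$, and put
$Z = M_s \times_P \Path P$.  The map $X_s \map Z$ is an $n$-equivalence by
Lemma \ref{lem:path}.  Since $h(C;P) = 0$, there is a $t \map s$ for which
$C_t \map C_s \map P$ is null-homotopic.  As $C_t$ is cofibrant and $P$ is
fibrant, this map lifts to $\Path P$.  We obtain a lift $M_t \map Z$ of
$M_t \map M_s$.  Its restriction to $X_t$ is the composite
$X_t \map X_s \map Z$, because $X_t \map C_t$ is zero.

Factor $M_t \map Z$ as a cofibration $M_t \map Z'$ followed by an acyclic
fibration $Z' \map Z$.  Set $X' = X_s \times_Z Z'$ and
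$Y' = Y_t \amalg_{M_t} Z'$.  We get a commutative diagram
\[
\xymatrix{
X_t \ar[r] \ar[d] & X' \ar[r]^{\sim} \ar[d] & X_s \ar[d] \\
M_t \ar[r] \ar[d]_{\sim} & Z' \ar[r]^{\sim} \ar[d]^{\sim} & Z \ar[d] \\
Y_t \ar[r] & Y' \ar[r] & Y_s.
}
\]
Its outer columns compose to $f_t$ and $f_s$, and its outer rows compose to
the structure maps.  The map $X' \map X_s$ is a base change of an acyclic
fibration, and $Z' \map Y'$ is a weak equivalence by left properness.  Since
$X_s \map Z$ is an $n$-equivalence, so is the middle column $X' \map Y'$.
\end{proof}

\begin{corollary}
\label{cor:detect}
The following conditions on $f: X \map Y$ are equivalent.
\begin{enumerate}
\item $f$ is a $\pi_*$-weak equivalence.
\item $h(Cf;K) = 0$ for every bounded above $K$.
\item $f^*: h(Y;K) \map h(X;K)$ is bijective for every bounded above $K$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition \ref{prop:detect} shows that (1) and (2) are equivalent.  Filtered
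colimits are exact, so there is a long exact sequence
\[
\cdots \map h(Cf;K) \map h(Y;K) \map h(X;K) \map h(Cf;\Sigma K) \map \cdots.
\]
The bounded above spectra are closed under $\Sigma$ and $\Sigma^{-1}$, so (2)
and (3) are equivalent.
\end{proof}

\subsection{$\pi_*$-Fibrations and factorizations}

\begin{lemma}
\label{lem:fibrations}
\mbox{}
\begin{enumerate}
\item If $q$ is an acyclic fibration of spectra, then $cq$ has the right
lifting property against all cofibrations.
\item If $K$ is fibrant and bounded above, then $c\Path K \map cK$ is a
$\pi_*$-fibration.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i: A \map B$ be a levelwise cofibration.  A lifting problem for $i$
against $cq$ is represented by one for some $i_s$ against $q$.  This proves
(1).

For (2), suppose also that $i$ is a $\pi_*$-weak equivalence.  The map
\[
i^*: \Map(B,cK) \map \Map(A,cK)
\]
is a filtered colimit of Kan fibrations, so it is a Kan fibration.  Its fiber
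over the zero map is $F = \colim_s \Map(B_s/A_s, K)$.  By Corollary
\ref{cor:detect}, $\pi_0 F = h(Ci;K) = 0$.

A lifting problem consists of a vertex $b$ of $\Map(B,cK)$ and an edge $e$
from $0$ to $i^*b$.  A solution is an edge from $0$ to $b$ lying over $e$.
Lift $e$ to an edge ending at $b$.  It starts at a vertex $b'$ of the
connected Kan complex $F$, so there is an edge in $F$ from $0$ to $b'$.  These
two edges form a horn over the degenerate $2$-simplex $s_0 e$.  The remaining
face of a filler over $s_0 e$ is a solution.
\end{proof}

\begin{proposition}
\label{prop:factor}
Every map of pro-spectra factors
\begin{enumerate}
\item as a cofibration followed by a $\pi_*$-weak equivalence that has the
right lifting property against all cofibrations;
\item as a $\pi_*$-acyclic cofibration followed by a $\pi_*$-fibration that is
an essentially levelwise fibration.
\end{enumerate}
\end{proposition}

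\begin{proof}
Represent the map by a level map $X \map Y$ over a cofinite directed set with
no maximal element.  We build $X \map Z \map Y$ as in Section
\ref{subsctn:cofinite}.

For (1), factor each $X_s \map L_s$ as a cofibration followed by an acyclic
fibration, and apply Lemmas \ref{lem:matching} and \ref{lem:fibrations}(1).

For (2), let $n(s)$ be the number of predecessors of $s$.  We factor
$X_s \map L_s$ as
\[
X_s \map Z_s \map M' \map M \map L_s
\]
in three steps.  First factor it as a cofibration $X_s \map M$ followed by an
acyclic fibration.  Next put $M' = M \times_P \Path P$, where $M/X_s \map P$
is an $n(s)$th Postnikov map.  Finally factor $X_s \map M'$ as a cofibration
$X_s \map Z_s$ followed by an acyclic fibration.

The matching map $m_s: Z_s \map L_s$ is a composite of two acyclic fibrations
and a base change of $\Path P \map P$.  So $m_s$ is a fibration, and $cm_s$ is
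a $\pi_*$-fibration by Lemma \ref{lem:fibrations} and (P2).  By Lemma
\ref{lem:matching}, $Z \map Y$ is a $\pi_*$-fibration and a levelwise
fibration.

The cofibration $X_s \map Z_s$ is an $n(s)$-equivalence by Lemma
\ref{lem:path}.  For each $n$, the indices $s$ with $n(s) \geq n$ are cofinal,
since there is no maximal element.  Hence $X \map Z$ is a $\pi_*$-acyclic
cofibration.
\end{proof}

\subsection{The $\pi_*$-model structure}

\begin{theorem}
\label{thm:model}
With the three classes of Definition \ref{defn:classes}, the category of
pro-spectra is a proper simplicial model category.
\end{theorem}

\begin{proof}
Limits and colimits exist by (P2).  The $\pi_*$-weak equivalences satisfy the
two-out-of-three and retract axioms by Corollary \ref{cor:detect}(3).
Cofibrations are closed under retracts by Lemma \ref{lem:recognize}, and
$\pi_*$-fibrations are so by their definition.  Proposition \ref{prop:factor}
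gives both factorizations.

One lifting axiom holds by definition.  For the other, let $p$ be a
$\pi_*$-acyclic fibration, and write $p = qi$ as in Proposition
\ref{prop:factor}(1).  Then $i$ is a $\pi_*$-acyclic cofibration, so it lifts
against $p$.  Thus $p$ is a retract of $q$, and it has the right lifting
property against all cofibrations.  We now have a model structure.

The same retract argument, applied to Proposition \ref{prop:factor}(2), shows
that every $\pi_*$-fibration is a retract of an essentially levelwise
fibration.  By Lemma \ref{lem:recognize}, it is itself an essentially
levelwise fibration.

For properness, let $f'$ be a cobase change of $f$ along a cofibration, or a
base change of $f$ along a $\pi_*$-fibration.  Represent the cofibration or
$\pi_*$-fibration by a levelwise cofibration or fibration.  Then use (P1) to
make $f$ a level map as well; reindexing does not disturb the first
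representation.  The resulting square is levelwise a homotopy pushout or a
homotopy pullback, and these are the same thing.  So $Cf$ and $Cf'$ are
levelwise weakly equivalent.  By Corollary \ref{cor:detect}(2), $f'$ is a
$\pi_*$-weak equivalence if $f$ is.

For the simplicial axiom, let $i: A \map B$ be a levelwise cofibration.  By
(P3) and adjointness, it is enough to examine the level map
\[
g: A \otimes V \amalg_{A \otimes U} B \otimes U \map B \otimes V
\]
when $U \map V$ is a horn inclusion or a boundary inclusion
$\partial\Delta[j] \map \Delta[j]$.  In the first case, $g$ is a levelwise
acyclic cofibration.  In the second, it is a levelwise cofibration with
cofiber $(B/A) \wedge S^j$, so $h(Cg;K) \cong h(Ci;\Sigma^{-j}K)$.  By
Corollary \ref{cor:detect}(2), $g$ is $\pi_*$-acyclic if $i$ is.
\end{proof}

\subsection{Stability}

A cofibrant pro-spectrum $X$ is the cofiber of the essentially levelwise
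cofibration $* \map X$, so it is essentially levelwise cofibrant.  Dually, the
proof above shows that a $\pi_*$-fibrant pro-spectrum is essentially levelwise
fibrant.

\begin{theorem}
\label{thm:stable}
The adjoint functors $- \wedge S^1$ and $\Map_*(S^1,-)$ form a Quillen
equivalence of the $\pi_*$-model structure with itself.
\end{theorem}

\begin{proof}
They are a Quillen pair because the model structure is pointed and simplicial.
Let $X$ be cofibrant, let $Y$ be $\pi_*$-fibrant, and let
$g: X \map \Map_*(S^1,Y)$ have adjoint $f: X \wedge S^1 \map Y$.  We may
assume that $X$ is levelwise cofibrant, that $Y$ is levelwise fibrant, and
that $g$ is a level map.  In the stable homotopy category, $f_s$ is then
isomorphic to $\Sigma g_s$, naturally in $s$.  So $h(g;K)$ is bijective if and
only if $h(f;\Sigma K)$ is.  Now apply Corollary \ref{cor:detect}(3).
\end{proof}

\section{Pro-Homotopy Groups and the Whitehead Theorem}
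\label{sctn:Whitehead}

Write $[X,Y]_{\pros}$ for maps in the homotopy category of the $\pi_*$-model
structure, and put $[X,Y]^r_{\pros} = [X,\Sigma^r Y]_{\pros}$.  This category
is triangulated by Theorem \ref{thm:stable}.  Its suspensions and exact
triangles may be computed levelwise, since levelwise cofibrations and
levelwise weak equivalences are cofibrations and $\pi_*$-weak equivalences.

\begin{lemma}
\label{lem:represent}
If $K$ is bounded above, then $[X,cK]_{\pros} \cong h(X;K)$, naturally in $X$.
\end{lemma}

\begin{proof}
Up to weak equivalence, $K$ is the fiber of $\Path K' \map K'$ for a fibrant
bounded above spectrum $K'$.  For this model, $cK$ is $\pi_*$-fibrant by Lemma
\ref{lem:fibrations}(2).  Taking $X$ levelwise cofibrant, we get
$[X,cK]_{\pros} = \pi_0 \Map(X,cK) = h(X;K)$.
\end{proof}

In particular, the ordinary cohomology $H^r(X;G) = \colim_s H^r(X_s;G)$ is
represented by $c\Sigma^r HG$.  The next result combines
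\cite[Thms.~8.4 and 9.4]{I}.  Its proof is the usual induction on
connectivity; compare \cite[\S~2]{FI2}.

\begin{theorem}
\label{thm:Whitehead}
Let $f$ be an essentially levelwise $n$-equivalence for some $n$, as every
$\pi_*$-weak equivalence is.  Then the following are equivalent.
\begin{enumerate}
\item $f$ is a $\pi_*$-weak equivalence.
\item $\pi_k f$ is an isomorphism of pro-groups for every $k$.
\item $H^*(f;G)$ is an isomorphism for every abelian group $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1).  A representation of $f$ by $(k+1)$-equivalences makes $\pi_k f$ a
levelwise isomorphism, which gives (2).  Corollary \ref{cor:detect} gives (3).

Now assume (2) or (3).  By induction, it suffices to show that $f$ is an
essentially levelwise $(n+1)$-equivalence.  Represent $f$ so that $C = Cf$ is
levelwise $n$-connected.  Let $K$ be $(n+1)$-truncated, and put
$G = \pi_{n+1}K$.  There are natural isomorphisms
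\[
[C_s,K] \cong \Hom(\pi_{n+1}C_s, G) \cong H^{n+1}(C_s;G),
\]
and hence $h(C;K) \cong \Hom(\pi_{n+1}C, cG) \cong H^{n+1}(C;G)$.  Under (2),
the pro-group $\pi_{n+1}C$ is zero, by the long exact homotopy sequence in the
abelian category of pro-abelian groups \cite[App.~4.5]{AM}.  Under (3), the
group $H^{n+1}(C;G)$ is zero.  In both cases $h(C;K) = 0$, and Proposition
\ref{prop:detect} applies.
\end{proof}

\section{The Atiyah-Hirzebruch Spectral Sequence}
\label{sctn:AHSS}

As in \cite{I}, fix a functorial Postnikov tower $\{P_m\}_{m \in \Z}$ for
spectra and apply it levelwise.  For a pro-spectrum $Y$, let $Y\cov{m}$ be the
levelwise homotopy fiber of $Y \map P_m Y$.  The homotopy cofiber of
$Y\cov{m} \map Y\cov{m-1}$ is a diagram of Eilenberg-Mac Lane spectra, which
we denote by $\Sigma^m H\pi_m Y$.  Define
\[
H^p(X;\pi_m Y) = [X, H\pi_m Y]^p_{\pros}.
\]
(The index $p$ has the opposite sign in \cite[Thm.~10.7]{I}.)

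Applying $[X,-]^*_{\pros}$ to the tower $Y\cov{m}$ gives an exact couple.  In
the terminology of \cite[\S~5]{B}, its spectral sequence \dfn{converges
conditionally} to $\colim_m [X,Y\cov{m}]^*_{\pros}$ if $\lim$ and $\lim^1$ of
these groups vanish as $m \map \infty$.

\begin{lemma}
\label{lem:lim}
For all $X$, $Y$ and $r$, both $\lim_m [X,Y\cov{m}]^r_{\pros}$ and
$\lim^1_m [X,Y\cov{m}]^r_{\pros}$ are zero.
\end{lemma}

\begin{proof}
For $m \geq 0$, let $W^m$ be a $\pi_*$-fibrant replacement of $Y\cov{m}$.  We
may take it to be levelwise fibrant, with index category $I_m$.  The product
$W = \prod_m W^m$ is also a product in the homotopy category.  By the formula
for pro-maps, $W$ is the diagram on $\N \times \prod_m I_m$ given by
$(N,(s_m)) \mapsto \prod_{m \leq N} W^m_{s_m}$.  Finite products of fibrant
spectra are sums in the stable homotopy category, so the projections induce
\[
h(W;K) \cong \bigoplus_{m \geq 0} h(W^m;K).
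\]
Let $K$ be bounded above.  Then $h(W^m;K) \cong h(Y\cov{m};K)$ vanishes for
large $m$.

In the homotopy category, let $\sigma: W \map W$ be the shift, whose $m$th
component is the composite $W \map W^{m+1} \map W^m$.  By Lemma
\ref{lem:represent}, $\sigma$ acts on $h(W;K)$.  It carries each summand into
the next, so it acts nilpotently.  Thus $1-\sigma$ induces a bijection on
$h(W;K)$ for every bounded above $K$, and it is an isomorphism by Corollary
\ref{cor:detect}.  The two groups in the statement are the kernel and cokernel
of $1-\sigma$ on $[X,W]^r_{\pros} = \prod_m [X,W^m]^r_{\pros}$.
\end{proof}

\begin{lemma}
\label{lem:orthogonal}
If $U$ is levelwise $n$-connected and $V$ is levelwise $n$-truncated, then
$[U,V]_{\pros} = 0$.
\end{lemma}

\begin{proof}
The functor $P_n$ takes $(n+1)$-equivalences of spectra to weak equivalences.
It therefore preserves $\pi_*$-weak equivalences and descends to the homotopy
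category, together with the natural map $\eta: 1 \map P_n$.  For any
$g: U \map V$ in that category, $\eta_V g = (P_n g) \eta_U$.  Since $P_n U$ is
zero and $\eta_V$ is invertible, $g$ is zero.
\end{proof}

\begin{theorem}
\label{thm:AHSS}
For any pro-spectra $X$ and $Y$, there is a spectral sequence with
\[
E_2^{p,q} = H^p(X;\pi_{-q}Y)
\]
and with $d_r$ of degree $(r,1-r)$.  It converges conditionally to
$[X,Y]^{p+q}_{\pros}$ in each of the following cases.
\begin{enumerate}
\item $* \map X$ is an essentially levelwise $n$-equivalence for some $n$.
\item $X$ is essentially levelwise bounded below, and $Y$ is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Grade the exact couple by $D_2^{p,q} = [X,Y\cov{-q}]^{p+q}_{\pros}$ and
$E_2^{p,q} = [X,\Sigma^{-q}H\pi_{-q}Y]^{p+q}_{\pros}$.  This gives the stated
$E_2$-term and degrees.  By Lemma \ref{lem:lim}, it remains only to identify
$\colim_m [X,Y\cov{m}]^r_{\pros}$ with $[X,Y]^r_{\pros}$ as $m \map -\infty$.
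The triangles $Y\cov{m} \map Y \map P_m Y$ reduce this to showing that
$\colim_m [X,\Sigma^r P_m Y]_{\pros} = 0$ for all $r$.

In case (1), $X$ is weakly equivalent to the homotopy cofiber of $* \map X$,
so we may take it to be levelwise $n$-connected.  By Lemma
\ref{lem:orthogonal}, the terms with $m+r \leq n$ vanish.  In case (2), let
$Y = cT$ and take each $X_s$ to be bounded below.  By Lemma
\ref{lem:represent}, the colimit equals
$\colim_s \colim_m [X_s,\Sigma^r P_m T]$.  Each inner colimit is zero.
\end{proof}

The hypotheses above are those of \cite[Lems.~10.5 and 10.6]{I} and of the
version given in the introduction to \cite{FI2}.  In the statement of
\cite[Thm.~10.7]{I}, the condition that $Y$ be constant is attached to the
other case.  The following example shows that it cannot be omitted from (2).

\begin{example}
Let $X = Y$ be the tower with $X_s = \prod_{k=0}^{s} \Sigma^{-k}H\Z$ and with
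projections as structure maps.  It is levelwise bounded below.  For each
$k \geq 0$, projection to the $k$th factor is a non-zero element of
$h(X;\Sigma^{-k}H\Z)$, whereas $h(Y\cov{m};\Sigma^{-k}H\Z) = 0$ when
$-k \leq m$.  So $X$ is not a retract of any $Y\cov{m}$ in the homotopy
category.  The identity of $X$ is therefore not in the image of
$\colim_m [X,Y\cov{m}]_{\pros} \map [X,Y]_{\pros}$.
\end{example}

\end{document}
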